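\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\cat}{{\rm cat}}
\newcommand{\ccat}{{\rm ccat}}
\newcommand{\cwgt}{{\rm cwgt}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Mon}{{\rm Mon}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Estimates for $\cat^1(X,\xi)$]{The Hilbert basis theorem\\ and estimates for $\cat^1(X,\xi)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the lower bound of M.~Farber and D.~Sch\"utz for the Lusternik--Schnirelmann type invariant $\cat^1(X,\xi)$, in a stronger form which admits arbitrary flat bundles as coefficients of the auxiliary classes. We also reprove their description of the integral homology classes movable to infinity and their calculation of $\cat^1(X,\xi)$ for products of surfaces. The algebraic input is a single lemma on Laurent polynomials, proved directly from the Hilbert basis theorem. Novikov rings, derived limits and flatness are not used.
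\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two versions, $\cat(X,\xi)\leq\cat^1(X,\xi)$, of the Lusternik--Schnirelmann category of a finite complex $X$ with a class $\xi\in H^1(X;\R)$. They were introduced in \cite{F1} and \cite{FK} for use in dynamics. M.~Farber and D.~Sch\"utz \cite{FS} showed that the gap between them is unbounded. Their main estimate \cite[Theorem 8]{FS} bounds $\cat^1(X,\xi)$ from below by a cup-length plus the category weight of a homology class, and it leads to the exact value for products of surfaces \cite[Theorem 10]{FS}.

The hard step in \cite{FS} is Theorem 5 there: an integral homology class which is movable to infinity is annihilated by a Laurent polynomial with lowest coefficient $1$. Its proof has two stages. First, a structure theory for chain complexes over a subring of the Novikov ring yields a Mittag-Leffler condition and the vanishing of a $\lim^1$ term, so that the class dies in Novikov homology. Second, a faithful flatness theorem \cite[Lemma 1.13]{F3} produces the polynomial. As pointed out in \cite{FGS}, the vanishing in the first stage also follows from a later theorem of M.~Usher \cite[Theorem 1.3]{U}. That theorem is a statement over the Novikov ring, so it leaves the second stage in place.

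In Part I we replace both stages by Lemma \ref{key}, whose proof involves only finite sums. It combines known devices. The cancellation of lowest terms is the one used by Usher \cite[\S 2]{U} for power series. Rings of polynomials supported in a finitely generated cone occur in A.~Pajitnov's work \cite{Pa} on rationality in the Novikov complex. The last step is a familiar proof of Krull's intersection theorem, see H.~Perdry \cite{Pe}. The point is that the cancellation never leaves one finitely generated ring, so Krull's argument applies to it directly.

In Part II we apply the lemma to a chain map instead of a cycle. This shows that suitable cohomology classes vanish on every polyhedron in a movable set. The main estimate (Theorem \ref{main}) then follows by the classical cup-length argument, with one factor reserved for the movable set as in Farber's papers \cite{F1,F2}. Of the theory of category weights we need only the definition. For products of surfaces (Theorem \ref{surfaces}) the lower bound becomes Poincar\'e duality, and an explicit homotopy replaces the product inequality \cite[Theorem 9]{FS}. The statements depend on each other as follows:
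$$
\begin{array}{ccccccc}
\mbox{Lemma \ref{key}}&\to&\mbox{Proposition \ref{vanish}}&\to&\mbox{Theorem \ref{main}}&\to&\mbox{Theorem \ref{surfaces}}\\
\downarrow&&&&&&\\
\mbox{Theorem \ref{move}}&&&&&&
\end{array}
$$

We take the movable set in the definition of $\cat^1(X,\xi)$ to be open, as the proof of the estimate in \cite{FS} does. The definition printed in \cite{FS} says ``closed''. We show in \S\ref{closed} that with this wording the value stated there for a surface would be false.

\specialsection*{\bf Part I: Polynomials and movability to infinity}

Here we prove the algebraic lemma and deduce the criterion for movability of a homology class.

\section{Basic definitions}\label{basic}

Let $X$ be a connected finite cell complex and $\xi\in H^1(X;\R)$. Put $H=H_1(X;\Z)/\ker\xi$, written multiplicatively, and $\Lambda=\Z[H]$. Thus $\xi:H\to\R$ is injective. Let $p:\tilde X\to X$ be the covering with group $H$. A closed 1-form $\omega$ representing $\xi$ amounts to a continuous function $\varphi:\tilde X\to\R$, given up to a constant, with
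$$\varphi(hx)=\varphi(x)+\xi(h),\qquad h\in H.$$
The integral of $\omega$ along a path is the increment of $\varphi$ along a lift of the path. Two choices of $\varphi$ differ by a bounded function, so none of the invariants below depends on the choice.

Choose a lift $e$ of each cell of $X$. These lifts form a $\Lambda$-basis of the cellular complex $C_\ast(\tilde X)$. For $S\subset\tilde X$ let $[S]$ be the smallest subcomplex containing $S$. There is a constant $D$, independent of $S$, such that
\begin{equation}\label{near}
he\subset[S]\quad\Longrightarrow\quad|\xi(h)-\varphi(x)|\leq D\ \mbox{ for some }x\in S.
\end{equation}
Indeed, $he$ lies in $[e']$ for some cell $e'$ meeting $S$, and the complexes $[e']$ are finite and form finitely many $H$-orbits.

Let $\eta$ be $\xi$ or $-\xi$. An element $c\in\Lambda^n$ is a finite sum $\sum_h h\,a_h$ with $a_h\in\Z^n$. Its \emph{support} is $\{h;\ a_h\neq0\}$, and its \emph{constant coefficient} is the coefficient of $1\in H$. Let $v(c)$ be the minimum of $\eta$ on the support, with $v(0)=+\infty$. For $c\neq0$ the minimum is attained at a single $h$, and $h\,a_h$ is the \emph{lowest term} of $c$.

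\section{The algebraic lemma}

\begin{lemma}\label{key}
Let $B\subset\Lambda^n$ be a submodule and $c\in\Lambda^n$. If $v$ is not bounded above on $c+B$, then $(1-y)c\in B$ for some $y\in\Lambda$ with $v(y)>0$.
\end{lemma}

\begin{proof}
We may assume that $c\notin B$ and, multiplying by an element of $H$, that $v(c)\geq0$. The constant coefficients of the elements $b\in B$ with $v(b)\geq0$ form a subgroup of $\Z^n$. Choose such elements $b_1,\dots,b_m$ whose constant coefficients generate it. Let $t_1,\dots,t_s$ be the elements other than $1$ in the supports of $c,b_1,\dots,b_m$. Then all $\eta(t_i)$ are positive. Put
$$R=\Z[t_1,\dots,t_s]\subset\Lambda,\qquad J=(t_1,\dots,t_s)\subset R.$$

Let $x\in(c+B)\cap R^n$ have lowest term $ha$; thus $h$ is a monomial in the $t_i$. By hypothesis some $x'\in c+B$ has $v(x')>v(x)$. Then $h^{-1}(x-x')$ lies in $B$, has $v=0$ and has constant coefficient $a$. Hence some integral combination $b$ of $b_1,\dots,b_m$ has constant coefficient $a$, and
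$$x-hb\in(c+B)\cap R^n,\qquad v(x-hb)>v(x).$$
Repeat this step, starting from $c$. Only finitely many monomials in the $t_i$ have $\eta$ below a given bound, so the values of $v$ tend to infinity. An element of $R^n$ with $v\geq j\max_i\eta(t_i)$ lies in $J^jR^n$. We thus obtain elements
$$c_j\in(c+B)\cap J^jR^n,\qquad j=0,1,2,\dots$$

Let $T$ be an indeterminate. The ring $R'=R[t_1T,\dots,t_sT]=\bigoplus_jJ^jT^j$ is Noetherian by the Hilbert basis theorem. Hence some term $c_lT^l$ of the sequence $c_jT^j\in(R')^n$ is an $R'$-linear combination of the earlier terms. Comparing coefficients of $T^l$ gives $c_l=\sum_{j<l}y_jc_j$ with $y_j\in J^{l-j}\subset J$. Modulo $B$ this reads $c\equiv yc$, where $y=\sum y_j\in J$.
\end{proof}

\section{A criterion for movability of homology classes}

A \emph{neighborhood of infinity} is a subset of $\tilde X$ containing $\{\varphi>N\}$ for some $N$. The following is \cite[Theorem 5]{FS}. It is not needed in Part II.

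\begin{theorem}\label{move}
For $z\in H_q(\tilde X;\Z)$ the following are equivalent.
\begin{enumerate}
\item[(A)] Every neighborhood of infinity contains a cycle representing $z$.
\item[(B)] Every singular cycle representing $z$ is the boundary of a possibly infinite integral chain which has all but finitely many of its simplices in any given neighborhood of infinity.
\item[(C)] $(1-y)z=0$ for some $y\in\Lambda$ such that $\xi>0$ on the support of $y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (A) and take $\eta=\xi$. A cycle in $S=\{\varphi>N\}$ is homologous to a cellular cycle in $[S]$, which has $v\geq N-D$ by (\ref{near}). Lemma \ref{key}, with $B\subset C_q(\tilde X)$ the module of boundaries, gives (C).

The other implications are the easy ones of \cite{FS}. Let $c$ represent $z$. If $(1-y)c=\partial b$, then $c=\partial\sum_{j\geq0}y^jb$, so (C) implies (B). If $c=\partial c'$ as in (B), let $c''$ be the finite part of $c'$ formed by the simplices not contained in a given neighborhood of infinity. Then $c-\partial c''$ lies in that neighborhood, which gives (A).
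\end{proof}

\specialsection*{\bf Part II: Lower bounds for $\cat^1(X,\xi)$}

We now apply Lemma \ref{key} to chain maps, derive the main estimate and use it for products of surfaces.

\section{Movable sets and $\cat^1(X,\xi)$}

\begin{definition}
A set $F\subset X$ is \emph{$N$-movable} if there is a homotopy $g_t:F\to X$, $t\in[0,1]$, starting at the inclusion, such that $\int_x^{g_1(x)}\omega<-N$ along the track of each $x\in F$. The homotopy has \emph{control} $C$ if $\int_x^{g_t(x)}\omega\leq C$ for all $x$ and $t$. We call $F$ \emph{movable} if it is $N$-movable for every $N>0$.
\end{definition}

\begin{definition}\label{defcat}
The number $\cat^1(X,\xi)$ is the least $m$ for which there is an open cover $X=F\cup U_1\cup\dots\cup U_m$ with $F$ movable and each inclusion $U_i\to X$ null-homotopic. Requiring in addition a control independent of $N$ defines $\ccat^1(X,\xi)$. Requiring only that for each $N$ there be such a cover with $F$ being $N$-movable defines $\cat(X,\xi)$.
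\end{definition}

Clearly $\cat(X,\xi)\leq\cat^1(X,\xi)\leq\ccat^1(X,\xi)$.

\section{Line bundles and vanishing on movable sets}

Let $\V_\xi=\Hom(H,\C^\ast)$. We view $L\in\V_\xi$ as a flat line bundle over $X$. Its monodromy $\Mon_L:\Lambda\to\C$ makes $\C$ a $\Lambda$-module $\C_L$, and $H^\ast(X;L)$ is the cohomology of $\Hom_\Lambda(C_\ast(\tilde X),\C_L)$, as in \cite[\S 6]{FS1}.

The \emph{$\xi$-top coefficient} of a nonzero element of $\Lambda$ is its coefficient at the point of its support where $\xi$ is largest. One calls $L$ a \emph{$\xi$-algebraic integer} if $\Mon_L$ vanishes on some element with $\xi$-top coefficient $1$.

\begin{proposition}\label{vanish}
Suppose that $L\in\V_\xi$ is not a $\xi$-algebraic integer. Let $K$ be a finite simplicial complex and $f:K\to X$ a map with image in a movable set. Then $f^\ast:H^\ast(X;L)\to H^\ast(K;f^\ast L)$ is zero.
\end{proposition}

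\begin{proof}
Let $\tilde K\to K$ be the pullback of $p$ and let $\tilde f:\tilde K\to\tilde X$ be the equivariant map over $f$. A choice of lifts of the simplices of $K$ identifies
$$\bigoplus_j\Hom_\Lambda(C_j(\tilde K),C_j(\tilde X))$$
with some $\Lambda^n$, the coordinates being the matrix entries. The null-homotopic $\Lambda$-chain maps form a submodule $B$, because $\Lambda$ is commutative. Take $\eta=-\xi$.

By movability, for each $N$ the map $\tilde f$ is equivariantly homotopic to a map $g$ with $\varphi\circ g<\varphi\circ\tilde f-N$. In turn, $g$ is equivariantly homotopic to a cellular map taking each closed simplex $\sigma$ into $[g(\sigma)]$: treat one simplex from each orbit, in order of dimension, using cellular approximation inside $[g(\sigma)]$. Let $f_N\in\Lambda^n$ be the resulting chain map. By (\ref{near}),
$$v(f_N)\geq N-D-D',$$
where $D'$ is the maximum of $\varphi\circ\tilde f$ on the chosen lifts.

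All the $f_N$ are $\Lambda$-chain homotopic, so they lie in the coset $f_1+B$. By Lemma \ref{key} there is $\Delta=1-y$ with $\xi$-top coefficient $1$ such that $\Delta f_1$ is null-homotopic. Applying $\Hom_\Lambda(-,\C_L)$ and passing to cohomology gives $\Mon_L(\Delta)\,f^\ast=0$. By hypothesis $\Mon_L(\Delta)\neq0$.
\end{proof}

\section{The main estimate}

\begin{definition}[\cite{FS}]
Let $z$ be a nonzero homology class of $X$ with local coefficients. Its \emph{category weight} $\cwgt(z)$ is the largest $w\geq0$ with the following property: if a closed set $A\subset X$ is covered by $w$ open sets null-homotopic in $X$, then $z$ is represented by a singular cycle in $X-A$.
\end{definition}

\begin{theorem}\label{main}
Suppose that $L\in\V_\xi$ is not a $\xi$-algebraic integer. Let $E_1,\dots,E_k$, $k\geq0$, be flat complex vector bundles over $X$, and put $E=L\otimes E_1\otimes\dots\otimes E_k$. If $u\in H^d(X;L)$, $u_i\in H^{d_i}(X;E_i)$ with $d_i>0$, and $z\in H_q(X;E^\ast)$ satisfy
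$$\langle u\cup u_1\cup\dots\cup u_k,z\rangle\neq0,$$
then
\begin{equation}\label{estimate}
\cat^1(X,\xi)\geq\cwgt(z)+k+1.
\end{equation}
\end{theorem}

Theorem 8 of \cite{FS} is the case in which every $E_i$ is the trivial line bundle and $z$ is the image of a class $\tilde z\in H_q(X;\Lambda)$ under the coefficient map. The bound there has $\cwgt(\tilde z)$ in place of $\cwgt(z)$. It follows from (\ref{estimate}): a change of coefficients does not enlarge the support of a cycle, so $\cwgt(z)\geq\cwgt(\tilde z)$.

\begin{proof}
Put $w=\cwgt(z)$. If (\ref{estimate}) fails, there is an open cover $F,U_1,\dots,U_{k+w}$ of $X$ with $F$ movable and each $U_i$ null-homotopic in $X$ (or empty). The complement of $W=F\cup U_1\cup\dots\cup U_k$ is closed and is covered by the remaining $w$ sets. So $z$ is represented by a singular cycle in $W$. The simplices of this cycle and their faces form a finite $\Delta$-complex $K$ with a map $f:K\to W\subset X$, and $z=f_\ast z'$ for some $z'\in H_q(K;f^\ast E^\ast)$.

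After repeated barycentric subdivision, $K$ is a union of simplicial subcomplexes $K_0,\dots,K_k$ with $f(K_0)\subset F$ and $f(K_i)\subset U_i$ for $i\geq1$. The class $f^\ast u$ vanishes on $K_0$ by Proposition \ref{vanish}. The class $f^\ast u_i$ vanishes on $K_i$, since $f|_{K_i}$ is null-homotopic in $X$ and $d_i>0$. Their product therefore comes from $H^q(K,K_0\cup\dots\cup K_k;f^\ast E)=0$. Evaluating on $z'$ gives $\langle u\cup u_1\cup\dots\cup u_k,z\rangle=0$, a contradiction.
\end{proof}

\section{Calculation for products of surfaces}

The next statement is \cite[Theorem 10]{FS}.

\begin{theorem}\label{surfaces}
Let $M=\Sigma_1\times\dots\times\Sigma_k$ be a product of closed orientable surfaces of genus greater than one. If $\xi\in H^1(M;\R)$ vanishes on exactly $r$ of the factors, then
$$\cat^1(M,\xi)=\ccat^1(M,\xi)=k+r+1.$$
\end{theorem}

\begin{proof}
Order the factors so that $\xi_i=\xi|_{\Sigma_i}$ is nonzero exactly for $i\leq s=k-r$.

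For the lower bound, let $L\in\V_\xi$ send a basis of $H$ to algebraically independent numbers. Then $\Mon_L$ is injective, so $L$ is not a $\xi$-algebraic integer. We have $L=L_1\boxtimes\dots\boxtimes L_k$, where $L_i=L|_{\Sigma_i}$ is trivial for $i>s$. Since $\dim H^1(\Sigma_i;L_i)\geq-\chi(\Sigma_i)>0$, Poincar\'e duality provides
$$a_i\in H^1(\Sigma_i;L_i),\qquad b_i\in H^1(\Sigma_i;L_i^\ast),\qquad\langle a_i\cup b_i,[\Sigma_i]\rangle=1.$$
Pull these $2k$ classes back to $M$. Their product takes the value $\pm1$ on the fundamental class. Apply Theorem \ref{main} to $u=a_1\cup\dots\cup a_s\in H^s(M;L)$ (with $u=1$ if $s=0$) and to the other $2k-s=k+r$ classes. It gives $\cat^1(M,\xi)\geq k+r+1$.

For the upper bound, take $\omega=\sum_{i\leq s}\omega_i$, where $\omega_i$ represents $\xi_i$. For each $i\leq s$ choose a chart $\R^2\subset\Sigma_i$ and a path $\gamma:[0,\infty)\to\Sigma_i$ which starts at $0\in\R^2$ and runs periodically around a loop on which $\xi_i$ is negative. Let $g^i_t:\Sigma_i\to\Sigma_i$, $t\in[-1,0]$, be a homotopy from the identity to a map collapsing the disk $|x|\leq3$ to $0$. Continue it for $t\geq0$ by
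$$g^i_t(x)=\begin{cases}\gamma\bigl(t\min\{1,3-|x|\}\bigr)&\mbox{on the disk }|x|\leq3,\\ g^i_0(x)&\mbox{elsewhere.}\end{cases}$$
The integral of $\omega_i$ along the track of $x$ up to time $t$ is bounded above independently of $x$ and $t$. On the disk $|x|\leq2$ it tends uniformly to $-\infty$ as $t\to\infty$.

Run these homotopies simultaneously, keeping the last $r$ coordinates fixed. This shows that the open set
$$F=\{x\in M;\ |x_i|<2\mbox{ for some }i\leq s\}$$
is movable with a control independent of $N$. The complement of $F$ lies in the open set
$$U=\prod_{i\leq s}\bigl(\Sigma_i-\{|x_i|\leq1\}\bigr)\times\prod_{i>s}\Sigma_i,$$
which is homotopy equivalent to a connected complex of dimension $s+2r=k+r$. By the dimension bound for the ordinary category, $U$ is covered by $k+r+1$ null-homotopic open sets. Hence $\ccat^1(M,\xi)\leq k+r+1$.
\end{proof}

Under the same hypotheses $\cat(M,\xi)=1+2r$ by \cite[Theorem 17]{FS1}. Subtracting this value, as is done in \cite{FS}, we recover the comparison of the two invariants.

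\begin{corollary}
One has $\cat^1(M,\xi)-\cat(M,\xi)=k-r$. In particular, the difference takes every nonnegative integer value.
\end{corollary}

\section{Open and closed movable sets}\label{closed}

This section only explains the wording of Definition \ref{defcat}. The proof of \cite[Theorem 7]{FS}, from which Theorem 8 there is deduced, starts with a movable set whose complement is closed, exactly as above. The definition printed in \cite{FS} instead admits any closed movable set $A$, and counts the null-homotopic open sets needed to cover $X-A$. This can give a smaller number.

\begin{example}
Let $S$ be the torus $\R^2/\Z^2$ with small open disks around $(0,0)$ and $(\frac12,\frac12)$ removed. The four diagonal segments joining the two boundary circles cut $S$ into two contractible pieces. Attach the annulus $Q=\R/\Z\times[-1,1]$, with coordinates $(\theta,\tau)$, to obtain an orientable surface $\Sigma$ of genus two in which the segments meet $\partial Q$ in the direction of $\partial_\tau$. The circle $\gamma=\{\tau=0\}$ does not separate, so there is a smooth closed 1-form $\omega$ on $\Sigma$ equal to $-d\theta$ on $Q$.

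Extend the field $(1-\tau^2)\partial_\theta+\tau^2\partial_\tau$ from $Q$ to a Lipschitz vector field on $\Sigma$ which is nonzero on the four segments and tangent to them. The orbits through the segments spiral towards $\gamma$ in both time directions. So the union $A$ of $\gamma$ and these four orbits is closed. Each orbit in $A$ spends a bounded time outside $\{|\tau|<1/2\}$, and in that region $\omega$ is at most $-3/4$ on the field. Hence the flow shows that $A$ is movable.

On the other hand, the orbits identify each half of $Q-\gamma$ with the product of a boundary circle and a ray. Thus $\Sigma-A$ deformation retracts onto the two contractible pieces of $S$, and its inclusion into $\Sigma$ is null-homotopic. The version with closed sets therefore gives at most $1$, whereas the value in \cite[Theorem 10]{FS} and in Theorem \ref{surfaces} is $2$.
\end{example}

\begin{thebibliography}{FGS}

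\bibitem[F1]{F1} M. Farber, \emph{Zeros of closed 1-forms, homoclinic orbits and Lusternik--Schnirelman theory}, Topol. Methods Nonlinear Anal. 19 (2002), 123--152.

\bibitem[F2]{F2} M. Farber, \emph{Lusternik--Schnirelman theory and dynamics}, in: Lusternik--Schnirelmann category and related topics, Contemp. Math. 316, Amer. Math. Soc., 2002, 95--111.

\bibitem[F3]{F3} M. Farber, \emph{Topology of closed one-forms}, Math. Surveys Monogr. 108, Amer. Math. Soc., 2004.

\bibitem[FGS]{FGS} M. Farber, R. Geoghegan and D. Sch\"utz, \emph{Closed 1-forms in topology and geometric group theory}, arXiv:0810.0962.

\bibitem[FK]{FK} M. Farber and T. Kappeler, \emph{Lusternik--Schnirelman theory and dynamics, II}, Proc. Steklov Inst. Math. 247 (2004), 232--245.

\bibitem[FS]{FS} M. Farber and D. Sch\"utz, \emph{Homological category weights and estimates for $\cat^1(X,\xi)$}, J. Eur. Math. Soc. 10 (2008), 243--266. References are to the version arXiv:math/0609141.

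\bibitem[FS1]{FS1} M. Farber and D. Sch\"utz, \emph{Cohomological estimates for $\cat(X,\xi)$}, Geom. Topol. 11 (2007), 1255--1288.

\bibitem[Pa]{Pa} A. Pajitnov, \emph{Incidence coefficients in the Novikov complex for Morse forms: rationality and exponential growth properties}, arXiv:dg-ga/9604004.

\bibitem[Pe]{Pe} H. Perdry, \emph{An elementary proof of Krull's intersection theorem}, Amer. Math. Monthly 111 (2004), 356--357.

\bibitem[U]{U} M. Usher, \emph{Spectral numbers in Floer theories}, Compos. Math. 144 (2008), 1581--1592; arXiv:0709.1127.

\end{thebibliography}

\end{document}
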